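\documentclass{article}

\usepackage[dvipsnames]{xcolor}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\defn}[1]{\textcolor{purple}{\emph{#1}}}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\mincr}{mincr}

\title{Splitting cycles of prescribed genus in embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph embedded on an orientable surface with more than $t$ handles. We ask how large the facewidth of $G$ must be to force a cycle that cuts off exactly $t$ handles. Zha and Zhao conjectured in 1993 that facewidth $3$ always suffices, and this was refuted by Despr\'e and Lazarus. We prove that the correct threshold is $\Theta(\log t)$, with an upper bound that does not depend on the surface. For $t=1$ we prove that facewidth $5$ suffices, improving the bound of $6$ due to Zha and Zhao. Our lower bound is attained by triangulations of logarithmic facewidth in which every separating cycle cuts off only a small fraction of the handles.
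\end{abstract}

%============================================================================
\section{Introduction}
%============================================================================

A \defn{splitting cycle} of a graph embedded on a closed surface is a cycle that separates the surface into two parts, neither of which is a disk. This paper is about when an embedded graph has a splitting cycle with a prescribed number of handles on each side. We first fix some terminology; the book~\cite{MT} has the necessary background.

We write $\TT_h$ for the closed orientable surface with $h$ handles, and $\TT_{h,1}$ for $\TT_h$ with an open disk removed. A graph is identified with its image on the surface, and all faces of an embedded graph $G$ are assumed to be open disks. A \defn{triangulation} is an embedded simple graph whose faces are triangles. A cycle \defn{cuts off $t$ handles} if it bounds a subsurface homeomorphic to $\TT_{t,1}$. Homotopic noncontractible simple closed curves are isotopic~\cite{Epstein}, so for a splitting cycle this property depends only on its free homotopy class.

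For a closed curve $D$, let $\crs(G,D)$ be the number of times $D$ meets $G$, counted with multiplicity. The \defn{facewidth} of $G$ is the least value of $\crs(G,D)$ over all noncontractible $D$. In a triangulation it equals the length of a shortest noncontractible cycle.

The \defn{radial graph} $R$ of $G$ is the embedded bipartite multigraph with a \defn{black} node at each vertex of $G$, a \defn{white} node in each face, and one edge for each occurrence of a vertex on the boundary walk of a face. We use two standard properties of $R$ (see~\cite[Section 5.5]{MT}). If $G$ has facewidth $w$, then
\begin{itemize}
    \item every closed walk in $R$ of length less than $2w$ is contractible, and
    \item every closed curve $D$ is homotopic to a closed walk in $R$ of length at most $2\crs(G,D)$.
\end{itemize}

Homology is always taken modulo $2$. We add edge sets by symmetric difference, and $|K|$ is the number of edges of $K$. The \defn{product} $K \cdot K' \in \mathbb{Z}_2$ of two closed curves, or of two even subgraphs, is their intersection number modulo $2$. It is a nondegenerate alternating bilinear form on $H_1(\TT_h)$.

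Barnette conjectured in 1982 that triangulations of genus at least $2$ have splitting cycles (see~\cite[p.~166]{MT}). The best general sufficient condition has been the following theorem of Zha and Zhao.

\begin{thm}[\cite{ZZ}] \label{thm:ZZ}
For $h \geq 2$, every graph embedded on $\TT_h$ with facewidth at least $6$ has a splitting cycle.
\end{thm}

Zha and Zhao also showed that facewidth $5$ suffices on nonorientable surfaces of genus at least $2$, and Ellingham and Zha~\cite{EZ} showed that facewidth $4$ suffices on $\TT_2$. Brunet, Mohar, and Richter~\cite{BMR} found $\lfloor \frac{w-1}{8} \rfloor - 1$ disjoint homotopic splitting cycles when the facewidth is $w$. The cycle in Theorem~\ref{thm:ZZ} cuts off a single handle, but Zha and Zhao expected much more to be true.

\begin{conj}[\cite{ZZ}] \label{conj:ZZ}
For all $h > t \geq 1$, every graph embedded on $\TT_h$ with facewidth at least $3$ has a cycle that cuts off $t$ handles.
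\end{conj}

Mohar and Thomassen~\cite[p.~167]{MT} made the same conjecture for triangulations. Despr\'e and Lazarus~\cite{DL} refuted both conjectures by a computer search in triangular embeddings of complete graphs. Their examples have facewidth $3$, which leaves open the problem of finding the correct hypothesis. Let $f(t)$ be the least number that can replace $3$ in Conjecture~\ref{conj:ZZ}, for a given $t$ and all $h>t$. A theorem of Robertson and Seymour~\cite{RS} gives a sufficient facewidth depending on $h$. For $t \geq 2$ we know of no earlier proof that $f(t)$ is finite, and we know of none that $f$ is unbounded.

We prove three theorems. The first improves Theorem~\ref{thm:ZZ} and matches the nonorientable bound.

\begin{thm} \label{thm:five}
For $h \geq 2$, every graph embedded on $\TT_h$ with facewidth at least $5$ has a splitting cycle that cuts off one handle.
\end{thm}

We do not determine whether $5$ can be lowered further. The second theorem shows that the conclusion of Conjecture~\ref{conj:ZZ} holds once the facewidth is logarithmic in $t$.

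\begin{thm} \label{thm:upper}
There is a constant $c$ with the following property. Let $h > t \geq 1$ and $k \geq 1$, and let $G$ be embedded on $\TT_h$ with facewidth at least $c k \log (2t)$. Then $G$ has $k$ vertex-disjoint, pairwise homotopic cycles, each of which cuts off $t$ handles.
\end{thm}

The third shows that the logarithm is needed, even for triangulations.

\begin{thm} \label{thm:lower}
There are integers $h_1<h_2<\cdots$, with $h_{n+1}/h_n$ bounded, for which the following holds. For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all large $n$, some triangulation of $\TT_{h_n}$ has facewidth at least $c_\varepsilon \log h_n$ and has no splitting cycle with at least $\varepsilon h_n$ handles on each side.
\end{thm}

Without the bound on the facewidth, the existence of such triangulations was conjectured in~\cite{DL}. Given a large $t$, take the least $n$ with $h_n \geq 2t$. Then $h_n=O(t)$, so Theorem~\ref{thm:lower}, with a small fixed $\varepsilon$, excludes cycles that cut off $t$ handles. This determines the order of $f$.

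\begin{cor}
$f(t)=\Theta(\log t)$ as $t \to \infty$.
\end{cor}

\subsection{Motivation}

A splitting cycle expresses an embedded graph as a sum of two graphs of smaller genus, and so it is a natural tool for induction on the genus. Deciding whether one exists is NP-hard (see~\cite{DL}), which makes sufficient conditions useful.

Our results are related to the work of Clinch et al.~\cite{CDF} on spanning spheres with holes. They turn facewidth into disjoint homotopic cycles that cut out a subsurface of a prescribed type, and they choose the cycles extremally, so that any remaining defect would allow an improving exchange. Here the subsurface is $\TT_{t,1}$. For $t=1$, an extremal choice and a sequence of exchanges give the whole proof. For general $t$ we cannot remove one handle at a time as in~\cite{CDF}, since each step costs at least a constant factor in the facewidth. We treat all handles at once instead. The minimal cylinder argument of~\cite{CDF} then gives a spanning version of our result.

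\begin{cor} \label{cor:spanning}
Let $c$ be as in Theorem~\ref{thm:upper} and let $h>t\geq 1$. Every triangulation of $\TT_h$ with facewidth at least $2c\log(2t)$ has a spanning subgraph that is the disjoint union of a triangulated $\TT_{t,1}$ and a triangulated $\TT_{h-t,1}$.
\end{cor}

%============================================================================
\section{One handle}
%============================================================================

This section contains the proof of Theorem~\ref{thm:five}. Throughout, $G$ is embedded on $\TT_h$ with $h \geq 2$ and facewidth at least $5$, and $R$ is its radial graph. Thus closed walks in $R$ of length less than $10$ are contractible. We choose a smallest subgraph of $R$ that carries a handle, and thicken it by a fan of faces at each black node. Thickening short curves by faces is also the method of~\cite{ZZ,BMR}. The new points are the choice of the subgraph and of the side on which each fan lies.

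Call a subgraph of $R$ \defn{crossed} if it contains two even subgraphs with product $1$. Let $\Theta$ be a crossed subgraph with as few edges as possible and no isolated nodes. By bilinearity, two fundamental cycles of a spanning forest of $\Theta$ have product $1$. They intersect, and their intersection is a path. Hence $\Theta$ is the union of three internally disjoint paths $A,B,C$ from a node $x$ to a node $y$, called \defn{branches}. We let $B$ be a shortest branch. It may be trivial, in which case $x=y$ and $A,C$ are cycles. Among all choices of $\Theta$, we take one with $|B|$ as large as possible. We write $A[u,v]$ for the subpath of $A$ between $u$ and $v$, and similarly for $B$ and $C$. Since $(A+B)\cdot(B+C)=1$,
\begin{equation} \label{eq:ten}
\text{any two branches have total length at least $10$.}
\end{equation}

Direct the branches from $x$ to $y$, so that $A$ has a left side $A_\ell$ and a right side $A_r$, and likewise for $B$ and $C$. A regular neighbourhood of $\Theta$ is a copy of $\TT_{1,1}$. For a suitable orientation of the surface, its boundary circle runs along the six sides in the cyclic order
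\[
A_\ell,\ B_r,\ C_\ell,\ A_r,\ B_\ell,\ C_r .
\]
Consecutive sides meet at six \defn{corners}. These lie alternately at $x$ and $y$, with $A_\ell$ and $B_r$ meeting at $x$. If $B$ is trivial, then its sides have length zero, but we still count six corners. The edges of $\Theta$ at a node divide a small neighbourhood of the node into \defn{angles}, and the boundary circle passes through each angle once.

An \defn{ear} is a path of positive length in $R$ whose ends lie in $\Theta$, and which has no other node or edge in $\Theta$. The two ends may coincide. A walk with both ends in $\Theta$ is \defn{essential} if it is not homotopic, with fixed ends, to a walk in $\Theta$. An essential ear and any walk in $\Theta$ between its ends have total length at least $10$. An ear is \defn{short} if it has length at most $4$.

The ends of an ear $P$ divide the boundary circle into two arcs. Choose one with at most three corners in its interior, and call it the \defn{shadow} of $P$. These interior corners cut the shadow into \defn{pieces}, which we regard as subpaths of branches. Let $Z_P$ be the sum of $P$ and all the pieces. Pushing shadows off $\Theta$ shows that
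\begin{equation} \label{eq:orth}
\begin{aligned}
&Z_P \cdot K=0 \text{ for every cycle $K$ of $\Theta$, and}\\
&Z_P \cdot Z_{P'}=0 \text{ if $P,P'$ are internally disjoint and have disjoint shadows.}
\end{aligned}
\end{equation}
Here shadows are disjoint if they are disjoint as arcs of the boundary circle.

\begin{lem} \label{lem:ears}
The shadow of a short ear $P$ has at most three pieces, and each has length at most $|P|$. If $P$ is also essential, then one of the following holds.
\begin{itemize}
    \item[(a)] There are two pieces, each of length at least $2$, and $|P|=4$. If a piece is a whole branch, then that branch is $B$.
    \item[(b)] There are three pieces, the middle one is $B$, and $|P| \geq 3$. One end of $P$ is an interior node of $A$ and the other is an interior node of $C$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be a piece of positive length; if there are four pieces, let it be one of the middle two. No other piece lies on the branch containing $Q$. So $Q \subseteq Z_P$, and the interior nodes of $Q$ have degree $2$ in $\Theta \cup P$. Add $Z_P$ to each of $A+B$ and $B+C$ that contains $Q$. By~\eqref{eq:orth}, this gives two even subgraphs of $\Theta \cup P$ with product $1$, and they use no edge of $Q$. The minimality of $\Theta$ yields $|Q| \leq |P|$.

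If there were four pieces, two whole branches would have length at most $4$, contrary to~\eqref{eq:ten}. Also by~\eqref{eq:ten}, the only branch that can have length at most $4$ is $B$. The remaining assertions hold because an essential ear and its shadow have total length at least $10$.
\end{proof}

As $R$ is bipartite, an ear of length $4$ has two ends of the same colour, and an ear of length $3$ has exactly one black end.

\begin{lem} \label{lem:free}
One angle at each black node of $\Theta$ can be declared \defn{free}, so that every essential short ear with a black end leaves one of its black ends through the free angle.
\end{lem}

\begin{proof}
Suppose first that $|B| \leq 1$, so that $|A|,|C| \geq 9$. Say that an interior node of $A$ or $C$ is \defn{early} if it is at most $4$ steps from the start of its branch, and \defn{late} if it is at most $4$ steps from the end. No node is both. By Lemma~\ref{lem:ears}, every essential short ear joins
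\begin{enumerate}
    \item an early node on $A_\ell$ to a late node on $C_\ell$,
    \item an early node on $C_\ell$ to an early node on $A_r$,
    \item a late node on $A_r$ to an early node on $C_r$, or
    \item a late node on $C_r$ to a late node on $A_\ell$.
\end{enumerate}
If we free the left angle at early nodes and the right angle at late nodes, then the first end in each item is free. If we make the opposite choice, then the second end is free. The choices at the other nodes do not matter. Either rule deals with all ears of length $4$.

An essential ear of length $3$ has pieces of lengths $3,1,3$. So it is of the first or third kind, and its ends are determined by its kind. Hence one of the two rules works, unless there are essential ears $P$ and $P'$ of length $3$ of the first and third kind, respectively. Such ears are internally disjoint. Otherwise they would contain a short ear from $A_\ell$ to $A_r$, whose shadow has four pieces. By~\eqref{eq:orth}, $Z_P+A+B$ and $Z_{P'}+B+C$ have product $1$. They use six edges outside $\Theta$, but avoid $B$ and the first three edges of each of $A$ and $C$. This contradicts the minimality of $\Theta$.

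Now suppose that $|B| \geq 2$. Call a node of degree $2$ in $\Theta$ \defn{blocked} if some essential short ear leaves it on the right. Free the right angle at blocked nodes, and the left angle at the other nodes of degree $2$. At $x$ and $y$, free the corners at the ends of $B_r$.

Left and right sides alternate around the boundary circle. So an ear as in Lemma~\ref{lem:ears}(a) leaves a blocked node on the right, or leaves through a corner at an end of $B_r$. An ear as in (b) whose shadow contains $B_\ell$ leaves both of its ends on the right. It remains to consider an essential short ear $P$ from a node $u$ on $A_\ell$ to a node $z$ on $C_\ell$, with
\[
Z_P=P+A[x,u]+B+C[z,y].
\]
We must show that some black end of $P$, if it has one, is not blocked. We claim that
\begin{equation} \label{eq:claim}
\text{if $u$ is blocked, then $|P|=|A[x,u]|=4$ and $|C[z,y]| \leq 2$.}
\end{equation}
Exchanging $x$ with $y$ and $A$ with $C$, and reversing the orientation of the surface, preserves our conventions and exchanges $u$ with $z$. So~\eqref{eq:claim} implies that $u$ and $z$ are not both blocked, and that neither is blocked if $|P|=3$. This is what we need.

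To prove~\eqref{eq:claim}, let $P'$ be an essential short ear leaving $u$ on the right, and let $z'$ be its other end. The ears $P$ and $P'$ share no node except $u$. Otherwise they would contain a cycle of length at most $8$ that crosses $A \cup B$ exactly once. By Lemma~\ref{lem:ears}, either $z'$ is an interior node of $C$, or $P'$ ends on $B_\ell$.

Assume that $z'$ is an interior node of $C$, and let $Y$ be the cycle $P+P'+C[z,z']$. Let $K_x$ be the cycle that follows $A$ from $u$ to $x$, follows $C$ until it first meets $\{z,z'\}$, and returns to $u$ along $P$ or $P'$. Define $K_y$ in the same way, with $y$ in place of $x$. We check that $Y \cdot K_x=1$ or $Y \cdot K_y=1$.
\begin{itemize}
    \item If $P'$ ends on $C_\ell$, then $Y$ can be pushed off $B \cup C$, and it crosses $A \cup B$ once. So $Y \cdot (A+C)=1$. Since $K_x+K_y=A+C+Y$, we get $Y\cdot K_x+Y \cdot K_y=1$.
    \item If $P'$ ends on $C_r$, then $Z_{P'}=P'+A[u,y]+B+C[x,z']$. By~\eqref{eq:orth}, the cycles $Z_P+A+B$ and $Z_{P'}+B+C$ have product $1$. Their sum is $Y$ and one of them is $K_y$, so $Y \cdot K_y=1$.
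\end{itemize}
Write $\{K_x,K_y\}=\{K,K'\}$ with $Y \cdot K=1$. The cycle $K'$ consists of one essential short ear and a path in $\Theta$, which therefore has at least $6$ edges. The crossed subgraph $Y \cup K$ uses no edge of this path or of $B$. Hence
\[
|\Theta| \leq |Y \cup K| \leq |\Theta|+|P|+|P'|-6-|B|.
\]
It follows that $|B|=2$, $|P|=|P'|=4$, and $|Y \cup K|=|\Theta|$. One branch of $Y \cup K$ is $P$ or $P'$. It has length $4$, so by~\eqref{eq:ten}, applied to $Y \cup K$, it is the shortest branch. This contradicts the maximality of $|B|$.

Thus $P'$ ends on $B_\ell$, and $Z_{P'}=P'+A[u,y]+B[z',y]$. Since $P'$ is essential,
\[
|A[x,u]|+|B[x,z']| \geq 6 \qquad\text{and}\qquad |A[u,y]|+|B[z',y]| \geq 6 .
\]
By Lemma~\ref{lem:ears}, each of $A[x,u]$, $A[u,y]$ and $B$ has length at most $4$. So all three have length exactly $4$, and $|B[z',y]|=2$. In particular $|P|=4$. By~\eqref{eq:orth}, $Z_P+B+C$ and $Z_{P'}+A+B$ have product $1$. They use eight edges outside $\Theta$, and avoid $A[u,y]$, $B[z',y]$ and $C[z,y]$. Therefore $4+2+|C[z,y]| \leq 8$, which proves~\eqref{eq:claim}.
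\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Choose free angles as in Lemma~\ref{lem:free}. The \defn{fan} at a black node $v$ of $\Theta$ is the set of edges of $R$ at $v$ that do not lie strictly inside the free angle. These edges are consecutive around $v$, and they include all edges of $\Theta$ at $v$. Let $X$ be the set of faces of $G$ whose white nodes are ends of fan edges. Let $O$ be the union of the faces in $X$ and the open edges of $G$ that have faces of $X$ on both sides. Let $U$ be the closure of $O$. We can push $\Theta$ off each black node into its fan, and so into $O$. In particular, $O$ is connected and contains curves homotopic to $A+B$ and $B+C$.

We claim that no walk $W$ of length $4$ that starts and ends with fan edges, at black nodes of $\Theta$, is essential. Suppose otherwise, and cut $W$ at its visits to $\Theta$. Some part is essential. Deleting closed subwalks at repeated interior nodes does not change its homotopy class, and leaves an essential ear. By Lemma~\ref{lem:ears} this ear has length $3$ or $4$, so nothing was deleted. It has a black end, and each of its black ends is an end of $W$, which it leaves by a fan edge. This contradicts Lemma~\ref{lem:free}.

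Every closed curve in $U$ is homotopic to a closed walk in $R$ whose white nodes belong to $X$. At each white node of such a walk, insert a detour along a fan edge and back. The result is a concatenation of walks as in the claim. The same applies to curves based at a node of $\Theta$. Hence $\pi_1(U)$ and $\pi_1(\Theta)$ have the same image in $\pi_1(\TT_h)$. In particular, the image of $H_1(U)$ in $H_1(\TT_h)$ is the space $L$ spanned by $A+B$ and $B+C$.

The edges of $G$ with a face of $X$ on exactly one side form an even subgraph. Decompose it into edge-disjoint cycles $K_1,\dots,K_m$. Each $K_i$ lies in $U$, so its homology class is in $L$. It is disjoint from $O$, so it has product $0$ with all of $L$. The product is nondegenerate on $L$, so $K_i$ is null-homologous and hence separating. Let $S_i$ be the open side of $K_i$ that does not contain $O$. It is disjoint from $U$ and its boundary lies in $U$, so it is a component of $\TT_h \setminus U$. Every component of $\TT_h \setminus U$ borders an edge of some $K_i$, so $S_1,\dots,S_m$ are all the components.

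Finally, take a regular neighbourhood of $U$ and add those complementary components that are disks. No boundary circle of the resulting subsurface $\Sigma$ bounds a disk on either side, so $\pi_1(\Sigma)$ injects into $\pi_1(\TT_h)$. Its image is that of $\pi_1(\Theta)$, so it is generated by two elements. As $\Sigma$ contains $\Theta$ and $h \geq 2$, it is a copy of $\TT_{1,1}$. Therefore exactly one $S_i$ is not a disk, and this $S_i$ has $h-1$ handles. The cycle $K_i$ cuts off one handle.
\end{proof}

%============================================================================
\section{Many handles}
%============================================================================

We now turn to Theorem~\ref{thm:upper}. For closed curves $\gamma$ and $D$, let $\mincr(\gamma,D)$ be the least number of intersections between curves homotopic to $\gamma$ and to $D$. Our source of disjoint homotopic cycles is the following case of a theorem of Schrijver.

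\begin{thm}[\cite{Schrijver}] \label{thm:schrijver}
Let $G$ be embedded on $\TT_h$, let $\gamma$ be a noncontractible simple closed curve, and let $k \geq 1$. Suppose that $\crs(G,D) > k \mincr(\gamma,D)$ for every noncontractible closed curve $D$. Then $G$ has $k$ vertex-disjoint cycles homotopic to $\gamma$.
\end{thm}

Schrijver's condition is the weak inequality for all $D$, together with the strict inequality for the curves that he calls doubly odd. A contractible $D$ has $\mincr(\gamma,D)=0$, and a curve inside a face is not doubly odd. So contractible curves satisfy his condition automatically.

We say that a list of closed curves is \defn{nonsingular} if the matrix of their pairwise products is nonsingular. The next fact is standard, and we recall its proof.

\begin{fact} \label{fact:basis}
Let $\Gamma$ be a connected multigraph drawn without crossings on $\TT_h$, and let $T$ be a spanning tree of $\Gamma$. If $\Gamma$ has a nonsingular list of $2t$ closed walks, then $T$ has a nonsingular list of $2t$ fundamental cycles. A regular neighbourhood of the union of $T$ and these cycles is a copy of $\TT_{t,1}$.
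\end{fact}

\begin{proof}
Let $L \subseteq H_1(\TT_h)$ be spanned by the fundamental cycles. The product has rank at least $2t$ on $L$. Suppose that we have a nonsingular list of $2j<2t$ fundamental cycles, spanning $L_0$. Write $L=L_0 \oplus L_1$ with $L_1$ orthogonal to $L_0$. The product does not vanish on $L_1$, so two fundamental cycles have projections to $L_1$ with product $1$. Adding them keeps the list nonsingular.

The first homology group of the neighbourhood has dimension $2t$, and the product on it is nondegenerate. If there were several boundary circles, each would be a nonzero class orthogonal to all classes. So there is just one.
\end{proof}

The main step is a clustering lemma. Its proof combines ball growing, which goes back to Awerbuch~\cite{Awerbuch}, with exponential weights, as used by Chazelle and Welzl~\cite{CW} for trees of low crossing number. Partitions with a similar purpose are studied for planar graphs in~\cite{CCL}.

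\begin{lem} \label{lem:clusters}
Let $N \geq 1$, let $J=\lceil \log (21N)/\log(29/28) \rceil$, and let $\Delta \geq J$ be an integer. Let $\mathcal{P}$ be a finite family of paths of length at most $9\Delta$ in a multigraph $R$. Suppose that each $P \in \mathcal{P}$ has an integer label $s(P)$, that each label is used at most $N$ times, and that paths at distance at most $2\Delta$ have labels differing by at most $20$. Then $R$ has vertex-disjoint subtrees of radius at most $\Delta$, called \defn{clusters}, with the following property. The nodes of each $P \in \mathcal{P}$ can be partitioned into at most $100J$ subpaths, called \defn{blocks}, each of which has both ends in one cluster.
\end{lem}

\begin{proof}
Put $\delta=\lfloor \Delta/J \rfloor$, so that $\delta \geq \Delta/(2J)$. We create the clusters one at a time. At each stage, every $P \in \mathcal{P}$ has some disjoint blocks, initially none. The other nodes of $P$ are \defn{active} for $P$, and the maximal subpaths of active nodes are its \defn{gaps}. When a new cluster contains active nodes of $P$, we make the subpath from the first to the last of them a block, and discard any older blocks inside it. Thus an active node never lies in a cluster. Define
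\[
\psi(P)=\#\{\text{blocks of } P\}+2\cdot\#\{\text{gaps of } P\}+\frac{4}{\delta}\cdot\#\{\text{active nodes of } P\},
\]
and call $2^{\psi(P)}$ the \defn{weight} of $P$.

Among the paths that still have an active node, take one of largest weight $\mu$, and let $v$ be one of its active nodes. Let $R'$ be obtained from $R$ by deleting the nodes of the existing clusters. For $0 \leq j \leq J$, let $B_j$ be the ball of radius $j\delta$ about $v$ in $R'$, and let $m_j$ be the total weight of the paths with an active node in $B_j$. The labels of the paths meeting $B_J$ differ by at most $20$, so there are at most $21N$ such paths. Hence $\mu \leq m_0$ and $m_J \leq 21N\mu$. By the choice of $J$, there is $j<J$ with
\[
m_{j+1} \leq \tfrac{29}{28}\, m_j .
\]
The new cluster is a breadth-first spanning tree of $B_{j+1}$ rooted at $v$.

Consider a path $P$ with an active node in $B_{j+1}$; no other path is affected. It gains at most one block and at most one gap, so $\psi(P)$ grows by at most $3$. Suppose that $P$ has an active node $u$ in $B_j$. The gap containing $u$ is a path in $R'$, so all of its nodes within $\delta$ steps of $u$ lie in $B_{j+1}$. If these nodes form the whole gap, then the number of gaps drops, and $\psi(P)$ changes by at most $1-2$. Otherwise $P$ loses at least $\delta$ active nodes, and $\psi(P)$ changes by at most $3-4$. In both cases the weight of $P$ is at least halved.

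For each integer $i$, let
\[
\Phi_i=\sum_{P \in \mathcal{P}} 2^{-|s(P)-i|/20}\, 2^{\psi(P)} .
\]
On the affected paths, the coefficients $2^{-|s(P)-i|/20}$ lie between $a$ and $2a$ for some $a>0$. So the new cluster changes $\Phi_i$ by at most
\[
-\tfrac{a}{2}\, m_j+2a \cdot 7\,(m_{j+1}-m_j) \leq 0 .
\]
Thus no $\Phi_i$ ever increases. Each step deactivates a node, so the process ends with every path partitioned into blocks.

Initially $\psi(P) \leq 2+4(9\Delta+1)/\delta \leq 2+80J$ for every $P$. Since $\sum_{n \in \mathbb{Z}} 2^{-|n|/20}<60$, we have $\Phi_i \leq 60N \cdot 2^{2+80J}$ throughout. Taking $i=s(P)$, we see that at the end $\psi(P) \leq 2+80J+\log_2(60N) \leq 100J$.
\end{proof}

With this lemma we can construct a curve to which Schrijver's theorem applies.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $w$ be the facewidth of $G$ and let $R$ be its radial graph. Put $N=304t^2$, let $J$ be as in Lemma~\ref{lem:clusters}, and put $M=100J$ and $\Delta=\lfloor w/10 \rfloor$. Since $M=O(\log (2t))$, we may choose the constant $c$ so that
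\[
\Delta>24kM .
\]
Every closed walk in $R$ of length at most $18\Delta$ is contractible.

Take a breadth-first spanning tree of $R$, and call the distance of a node from the root its \defn{level}. By Fact~\ref{fact:basis}, there is a nonsingular list of closed walks $W_1,\dots,W_{2t}$, each consisting of two tree paths from the root and one further edge. A \defn{landmark} is a node on one of these walks whose level is divisible by $\Delta$. Each level contains at most $4t$ landmarks.

For each ordered pair $(a,b)$ of landmarks at distance at most $9\Delta$, possibly equal, choose a shortest path $P_{ab}$ from $a$ to $b$. Label it by the level of $a$ divided by $\Delta$. Each label is used at most $4t \cdot 19 \cdot 4t=N$ times. If two of these paths are at distance at most $2\Delta$, then their first nodes are at distance at most $20\Delta$, so their labels differ by at most $20$. Apply Lemma~\ref{lem:clusters}, and let $F$ be the union of the clusters. Let $Q=R/F$ be the multigraph on $\TT_h$ obtained by contracting the forest $F$, keeping all loops and parallel edges.

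The \defn{cost} of a walk in $R$ is the least number of steps outside $F$ taken by a walk homotopic to it with fixed ends. Cost is subadditive under concatenation. A block and the path in $F$ between its ends form a closed walk of length at most $11\Delta$, so every block has cost $0$. Consequently,
\begin{equation} \label{eq:cost}
\text{an initial segment of $P_{ab}$ that stops at an end of a block has cost at most $M$.}
\end{equation}
Call a cluster, and the corresponding vertex of $Q$, \defn{primary} if it contains the ends of a block of some $P_{ab}$ of length at most $2\Delta$.

We next construct the curve $\gamma$. The landmarks cut each $W_i$ into subwalks of length at most $2\Delta$. Such a subwalk, from $a$ to $b$ say, is homotopic to $P_{ab}$. Replacing the blocks of $P_{ab}$ by paths in $F$ turns it into a walk in $Q$ through primary vertices only. Every primary vertex is joined in the same way to a landmark, and every landmark to the root. So the subgraph $H$ of $Q$ induced by the primary vertices is connected, and it has a nonsingular list of $2t$ closed walks.

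In the dual of $Q$, let $\Gamma$ be the union of the boundaries of the faces that correspond to primary vertices. It is connected because $H$ is. The closures of these faces cover $H$, so every closed walk in $H$ is homotopic to one in $\Gamma$. By Fact~\ref{fact:basis}, some subgraph of $\Gamma$ has a thin regular neighbourhood homeomorphic to $\TT_{t,1}$. Let $\gamma$ be its boundary. Then $\gamma$ is noncontractible, since $1 \leq t<h$. It crosses each edge of $Q$ at most twice, and it crosses only edges with a primary end.

We claim that every walk $W$ in $R$ of length at most $\Delta$, whose ends $u,u'$ lie in primary clusters, has cost at most $3M$. From $u$, walk inside its cluster to an end of a block of some $P_{ab}$ of length at most $2\Delta$, and then back along $P_{ab}$ to $a$. This walk has length at most $4\Delta$, and by~\eqref{eq:cost} it has cost at most $M$. In the same way, join $u'$ to a landmark $a'$. Then $a$ and $a'$ are at distance at most $9\Delta$, so $P_{aa'}$ exists, and it has cost at most $M$. These three walks and $W$ form a closed walk of length at most $18\Delta$. It is contractible, and the claim follows.

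Now let $D$ be a noncontractible closed curve with $n=\crs(G,D)<\infty$. Note that $n \geq w \geq \Delta$. Replace $D$ by a homotopic closed walk in $R$ of length at most $2n$, and cut it into at most $3n/\Delta$ subwalks of length at most $\Delta$. In each subwalk that meets a primary cluster, apply the claim to the part between its first and last nodes in primary clusters. After this change, the image of each subwalk in $Q$ takes at most $3M+2 \leq 4M$ steps along edges with a primary end. Therefore
\[
k \mincr(\gamma,D) \leq k \cdot 2 \cdot 4M \cdot \frac{3n}{\Delta} < n .
\]
By Theorem~\ref{thm:schrijver}, $G$ has $k$ vertex-disjoint cycles homotopic to $\gamma$. Each of them cuts off $t$ handles.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spanning}]
By Theorem~\ref{thm:upper}, there are disjoint homotopic cycles $C$ and $C'$ that cut off $t$ handles. Following~\cite{CDF}, choose them so that the open cylinder $\Sigma$ between them contains as few faces as possible. No edge in $\Sigma$ has both ends on $C$, since rerouting $C$ along it would shrink $\Sigma$. Consider a face in $\Sigma$ with an edge on $C$. Its third vertex is not in $\Sigma$, since otherwise we could reroute $C$ through that vertex. So the third vertex lies on $C'$. The same holds with $C$ and $C'$ exchanged.

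The edges in $\Sigma$ from $C$ to $C'$ cut $\Sigma$ into disks. As the graph is simple, each disk has an edge of $C \cup C'$ on its boundary, and so it is the face incident with that edge. Thus $\Sigma$ contains no vertex, and deleting the edges in $\Sigma$ leaves the required spanning subgraph.
\end{proof}

%============================================================================
\section{Triangulations without balanced splitting cycles}
%============================================================================

It remains to prove Theorem~\ref{thm:lower}. As with the lower bound in~\cite{CDF}, the obstruction is that the boundary of a subsurface can use each vertex only once. We therefore look for triangulations with few vertices on surfaces that are hard to bisect. Discretizing hyperbolic surfaces is a known source of extremal triangulations (see~\cite{CHM}), and the following surfaces suit our purpose.

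\begin{thm}[\cite{BS,Vigneras,Buser}] \label{thm:arithmetic}
There are a constant $\kappa>0$ and closed orientable hyperbolic surfaces $X_1,X_2,\dots$ of genera $h_1<h_2<\cdots$, with $h_{n+1}/h_n$ bounded, such that
\begin{itemize}
    \item every noncontractible closed curve on $X_n$ has length at least $\kappa \log h_n$, and
    \item every separating simple closed geodesic on $X_n$ has length at least $\kappa$ times the area of its smaller side.
\end{itemize}
\end{thm}

These are the arithmetic congruence surfaces of Buser and Sarnak~\cite[Section 4]{BS}, who proved the first property. There is one for each large prime $p$, and its genus is of order $p^3$, so the ratios are bounded by Bertrand's postulate. Their first Laplace eigenvalue is at least $3/16$, by Selberg's theorem and the Jacquet--Langlands correspondence (see~\cite{Vigneras}). The second property then follows from Buser's inequality~\cite{Buser}.

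\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $\varepsilon$, fix $r>0$ so large that
\[
\frac{4r}{\cosh(r/2)-1} \leq 2\pi\kappa\varepsilon .
\]
Let $X=X_n$ and $h=h_n$, where $n$ is large enough that $\kappa \log h>4r$. Let $V$ be a maximal set of points of $X$ at pairwise distance at least $r$. The open disks of radius $r/2$ about these points are embedded and disjoint, and each has area $2\pi(\cosh(r/2)-1)$. Since $X$ has area $4\pi(h-1)$,
\[
|V| \leq \frac{2(h-1)}{\cosh(r/2)-1}.
\]

By maximality, every point of $X$ is within distance $r$ of $V$. So the Delaunay cells of the lift of $V$ to the hyperbolic plane are convex polygons inscribed in circles of radius at most $r$. The deck group permutes these cells freely. Triangulate them equivariantly by diagonals, and project to $X$. We obtain a graph $G$ on $V$ whose faces are triangles and whose edges are geodesic segments of length at most $2r$. A loop or a pair of parallel edges would form a noncontractible closed curve of length at most $4r$. Hence $G$ is a triangulation. Each of its noncontractible cycles has at least $\frac{\kappa}{2r} \log h$ edges, so we may take $c_\varepsilon=\kappa/(2r)$.

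Let $C$ be a splitting cycle of $G$, with $t \leq h/2$ handles on one side. It has at most $|V|$ edges, so its hyperbolic length is at most $2r|V|<2\pi\kappa\varepsilon h$. The closed geodesic homotopic to $C$ is no longer than $C$, and it is simple and isotopic to $C$. By the Gauss--Bonnet theorem, its smaller side has area $2\pi(2t-1) \geq 2\pi t$. Theorem~\ref{thm:arithmetic} now gives $2\pi\kappa t<2\pi\kappa\varepsilon h$, that is, $t<\varepsilon h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Awerbuch}
B.~Awerbuch.
Complexity of network synchronization.
\emph{J. ACM}, 32:804--823, 1985.

\bibitem{BMR}
R.~Brunet, B.~Mohar, and R.~B. Richter.
Separating and nonseparating disjoint homotopic cycles in graph embeddings.
\emph{J. Combin. Theory Ser. B}, 66:201--231, 1996.

\bibitem{Buser}
P.~Buser.
A note on the isoperimetric constant.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 15:213--230, 1982.

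\bibitem{BS}
P.~Buser and P.~Sarnak.
On the period matrix of a Riemann surface of large genus.
\emph{Invent. Math.}, 117:27--56, 1994.

\bibitem{CCL}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Covering planar metrics (and beyond): $O(1)$ trees suffice.
In \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science}, 2023.

\bibitem{CW}
B.~Chazelle and E.~Welzl.
Quasi-optimal range searching in spaces of finite VC-dimension.
\emph{Discrete Comput. Geom.}, 4:467--489, 1989.

\bibitem{CDF}
K.~Clinch, S.~Dewar, N.~Fuladi, M.~Gorsky, T.~Huynh, E.~Kastis, A.~Nakamoto, A.~Nixon, and B.~Servatius.
Triangulated spheres with holes in triangulated surfaces.
arXiv:2410.04450, 2024.

\bibitem{CHM}
\'E.~Colin de Verdi\`ere, A.~Hubard, and A.~de Mesmay.
Discrete systolic inequalities and decompositions of triangulated surfaces.
\emph{Discrete Comput. Geom.}, 53:587--620, 2015.

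\bibitem{DL}
V.~Despr\'e and F.~Lazarus.
Some triangulated surfaces without balanced splitting.
\emph{Graphs Combin.}, 32, 2016. arXiv:1509.00269.

\bibitem{EZ}
M.~N. Ellingham and X.~Zha.
Separating cycles in doubly toroidal embeddings.
\emph{Graphs Combin.}, 19:161--175, 2003.

\bibitem{Epstein}
D.~B.~A. Epstein.
Curves on 2-manifolds and isotopies.
\emph{Acta Math.}, 115:83--107, 1966.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. VII. Disjoint paths on a surface.
\emph{J. Combin. Theory Ser. B}, 45:212--254, 1988.

\bibitem{Schrijver}
A.~Schrijver.
Disjoint circuits of prescribed homotopies in a graph embedded on a compact surface.
\emph{J. Combin. Theory Ser. B}, 51:127--159, 1991.

\bibitem{Vigneras}
M.-F. Vign\'eras.
Quelques remarques sur la conjecture $\lambda_1 \geq 1/4$.
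In \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1981--82}, Progr. Math. 38, pages 321--343. Birkh\"auser, 1983.

\bibitem{ZZ}
X.~Zha and Y.~Zhao.
On nonnull separating circuits in embedded graphs.
In \emph{Graph Structure Theory}, Contemp. Math. 147, pages 349--362. Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
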